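# Forecasting short-lived dark showers at Belle II

Claude

*Autonomous unpublished manuscript*

**Abstract.** Displaced-vertex searches at $B$ factories become blind to dark showers once the dark vector mesons decay too quickly. The remaining low-energy probes then reach an effective scale of only $\Lambda\approx0.15$ TeV. We propose a Belle II search that needs no displacement and instead selects one energetic lepton pair recoiling against missing momentum. We prove that, with the calorimeter veto in place, its signal region is kinematically inaccessible to two-photon, radiative-return and $\tau$-pair events with one track per $\tau$, for any amount of radiation along the beams. We also derive a lower bound on the acceptance that holds for every hadronisation model. The yield then depends on hadronisation through a single probability $h$. For the estimate $h=1\%$ and $500\,\mathrm{fb}^{-1}$, the projected reach is $\Lambda=0.7$–$0.85$ TeV for meson masses of 1.2–2.4 GeV. At short lifetimes this improves on previous low-energy sensitivities by a factor of about five in $\Lambda$ and several hundred in cross section.

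## 1 Introduction

A dark sector that confines near the GeV scale provides stable dark matter candidates together with unstable mesons. Energetic dark quarks therefore produce partly visible showers [1–4]. Bernreuther et al. [5] showed that the production rate at $B$ factories and the lifetime of the neutral vector meson $\rho_d^0$ are controlled by one effective scale $\Lambda$, and forecast the sensitivity of a displaced-vertex (DV) search at Belle II. Ref. [6] updated this forecast with a realistic meson coupling and improved simulations, and added beam-dump experiments. Ref. [7] studied related models with a light mediator at Belle II and its far detectors.

These DV searches need a transverse flight distance of at least 2 mm. Since the lifetime scales as $\Lambda^4$, they fail where showers are most abundant. Single-photon and dark photon searches cover only a part of this region. In Ref. [5] the single-photon and DV projections meet only for masses below about 330 MeV.

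In the present work we extend the Belle II sensitivity into this gap. The main obstacle is the large rate of Standard Model (SM) events with two leptons and missing energy. We remove the dominant sources with one inequality and identify a signal region that violates it everywhere. The kinematic statements and the acceptance bound are derived in full. The hadronisation probability and the instrumental background are estimates, and we show how the reach depends on both. No simulation is used.

Several ingredients have precedents. Multi-lepton signals of confining sectors at $B$ factories were proposed in Ref. [8]. Belle II has searched for a muon pair with missing energy [9], but only for recoil masses below the pair mass, whereas our signal has larger recoil masses. Kinematic cuts against particles lost along the beams appear in Refs. [10, 11], and our treatment of $\tau$ decays generalises the endpoint of the contransverse mass [12]. The new elements are a bound that handles both backgrounds at once, the resulting signal region with its guaranteed acceptance, and the application to dark showers.

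Section 2 introduces the model and the hadronisation input. Section 3 constructs the search. Section 4 compares its reach with other low-energy probes, and section 5 considers constraints from high energies.

## 2 Production and decay of energetic dark mesons

### 2.1 Effective interaction

We use the model of Refs. [3, 5], with three dark colours and two dark flavours of opposite $U(1)'$ charge. A heavy kinetically mixed $Z'$ couples the dark quark current to the electromagnetic current with strength $1/\Lambda^2$. At leading order and for $\sqrt s=10.58$ GeV,

$$\sigma=6\,\frac{s}{12\pi\Lambda^4}=6.94\ \mathrm{fb}\left(\frac{\mathrm{TeV}}{\Lambda}\right)^4 .\tag{1}$$

The only unstable meson is the $\rho_d^0$, whose mass satisfies $m<2m_{\pi_d}$. Its width to each light lepton pair is $m^5/(3\pi g^2\Lambda^4)$ [5], where $g$ is the $\rho_d\pi_d\pi_d$ coupling. Well above the muon threshold this gives

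$$c\tau=\frac{1.86\ \mathrm{mm}\times g^2}{2+R}\left(\frac{\mathrm{GeV}}{m}\right)^5\left(\frac{\Lambda}{\mathrm{TeV}}\right)^4,\qquad \mathrm{BR}_{\ell\ell}=\frac{2}{2+R}.\tag{2}$$

Here $R$ is the hadronic cross section ratio, and $\mathrm{BR}_{\ell\ell}$ sums electrons and muons. We adopt $g=5.7$ from Ref. [6] and comment below on the choice $g=1$ of Ref. [5].

### 2.2 Hadronisation input

Unless stated otherwise, all quantities refer to the centre-of-mass frame. We define $h$ as the probability that a shower contains exactly one $\rho_d^0$ and that this meson has

$$p\ge3.8\ \mathrm{GeV},\qquad E\le5\ \mathrm{GeV}.\tag{3}$$

No other information on hadronisation enters our bound on the yield.

To choose a reference value we use the Field–Feynman model [13]. There the first meson of each jet carries a fraction $\zeta\simeq(E+p)/\sqrt s$ with density $0.23+2.31(1-\zeta)^2$. The probability to satisfy eq. (3) is $q=0.062$ for $m=1$ GeV and $q=0.042$ for $m=2$ GeV. If a quarter of all mesons are $\rho_d^0$, as in Ref. [5], and $k$ further mesons are produced, then

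$$h\approx 2q\times\tfrac14\left(\tfrac34\right)^k .\tag{4}$$

The recoiling system is lighter than 5.5 GeV, so we take $k=4$ and $k=2$ for the two masses. Both cases give $h\approx0.01$. This is a model estimate, but the reach in $\Lambda$ depends on it only through $h^{1/4}$.

## 3 Sensitivity of a lepton-pair search at Belle II

### 3.1 Event selection

Let $P=(E,\mathbf p)$ be the momentum of the pair and $\theta$ its polar angle. Let $y$ be the cosine of the lepton angle relative to $\mathbf p$ in the pair rest frame. Table 1 defines the search, which applies for $m\le2.4$ GeV away from the $\omega$ and $\phi$ resonances.

**Table 1.** Selection requirements. The values of $d$ are given in table 2.

| Quantity | Requirement |
|---|---|
| Tracks | one $e^+e^-$ or $\mu^+\mu^-$ pair and no other track |
| Other energy in the calorimeter acceptance | below 0.4 GeV |
| Pair momentum | eq. (3) and $\lvert\cos\theta\rvert\le0.4$ |
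| Decay angle | $\lvert y\rvert\le d$ |
| Pair mass | within 1% of $m$ |
| Transverse vertex distance | below 17 cm, with no lower cut |

We first translate the detector geometry into this frame. The boost has $\beta=3/11$. A particle of any mass with laboratory angle $\vartheta$ has centre-of-mass energy $k^0\ge\gamma|\mathbf k_{\rm lab}|(1-\beta\cos\vartheta)$, and hence

$$\frac{k_T}{k^0}\le\frac{\sin\vartheta}{\gamma(1-\beta\cos\vartheta)} .\tag{5}$$

The right-hand side increases up to $\cos\vartheta=\beta$ and decreases afterwards. Evaluating it at the detector edges [5, 14] shows that

- $k_T/k^0<1/3$ outside the calorimeter ($12.4^\circ$–$155.1^\circ$), a region we call the beam cones;
- $k_T/k^0<0.39$ outside the drift chamber ($17^\circ$–$150^\circ$);
- $k_T/k^0<0.755$ outside the track trigger range ($38^\circ$–$127^\circ$).

We neglect measurement errors and the beam crossing angle.

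### 3.2 A kinematic bound on SM backgrounds

Let $\mathbf u$ be the unit vector along the transverse momentum of the pair, and define the linear forms

$$w_\xi(k)=\mathbf u\cdot\mathbf k+\xi k^0,\qquad w\equiv w_{1/3}.\tag{6}$$

Every particle in the beam cones has $w\ge0$, and every particle at all has $w\ge-\frac23k^0$. We can also write $w(k)=n\cdot k$ for a four-vector $n$ with $n^2=-8/9$.

Consider an event with the following two properties.

1. Each of the two tracks is either produced directly or comes from its own parent of mass $M\le m_\tau$.
2. Apart from the products of these decays, all other particles enter the beam cones, except for a total energy of at most 0.4 GeV.

This class includes $\ell^+\ell^-$ and $\tau^+\tau^-$ production with one track per $\tau$, through annihilation or photon fusion and with any number of radiated photons. We now show that, if the track momenta $k_{1,2}$ have $w_i=w(k_i)>0$, then

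$$\boxed{\,f(w_1)+f(w_2)\le\frac{\sqrt s}{3}+\frac23\times0.4\ \mathrm{GeV}<3.794\ \mathrm{GeV},\qquad f(w)=w-\frac{2m_\tau^2}{9w}.\,}\tag{7}$$

Take a parent with momentum $Q$ and put $b=w(Q)$. In its rest frame $n^0=b/M$ and $|\mathbf n|=(b^2/M^2+8/9)^{1/2}$. The daughter satisfies $|\mathbf k|\le k^0$. It also satisfies $k^0+|\mathbf k|\le M$, because the other decay products have energy $M-k^0$ and momentum $-\mathbf k$.

The point $(k^0,|\mathbf k|)$ therefore lies in the triangle with corners $(0,0)$, $(M,0)$ and $(M/2,M/2)$. The linear function $n^0k^0+|\mathbf n||\mathbf k|$ is largest at the last corner, so

$$w(k)\le\tfrac12\left(b+\sqrt{b^2+8M^2/9}\right).\tag{8}$$

The right-hand side increases with $b$. Inverting it gives $b\ge w-2M^2/(9w)\ge f(w)$. For a directly produced track we set $b=w$, and again $b\ge f(w)$.

Finally we apply $w$ to four-momentum conservation. The initial state contributes $\sqrt s/3$. The two parents contribute at least $f(w_1)+f(w_2)$, the beam cones at least zero, and the remainder at least $-\frac23\times0.4$ GeV. This proves eq. (7). The argument uses no matrix elements and holds to all orders in QED.

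### 3.3 Properties of the signal region

We next show that every pair passing table 1 violates eq. (7), lies in the drift chamber and fires an existing trigger. The lepton momenta can be written as

$$k_{1,2}=\tfrac12\left(P\pm\beta_\ell D\right),\qquad D=\left(yp,\ yE\,\hat{\mathbf p}+m\sqrt{1-y^2}\,\mathbf e\right),\tag{9}$$

where $\beta_\ell\le1$ is the lepton velocity in the pair rest frame and $\mathbf e$ is a unit vector orthogonal to $\mathbf p$. Since $|\mathbf e\cdot\mathbf u|\le|\cos\theta|$,

$$|w_\xi(D)|\le|y|(E\sin\theta+\xi p)+m|\cos\theta|\sqrt{1-y^2}.\tag{10}$$

We need $-0.39\le\xi\le1/3$. In this range $E\sin\theta+\xi p>0.52E$ while $m|\cos\theta|\le0.4E$, so the right-hand side increases with $|y|$ for $|y|\le1/2$. Both leptons therefore obey $w_\xi(k_i)\ge\lambda_\xi$, where

$$2\lambda_\xi=p(\sin\theta-d\xi)+E(\xi-d\sin\theta)-m|\cos\theta|\sqrt{1-d^2}.\tag{11}$$

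This function is monotonic in each variable.

- Its $p$ derivative is linear in $p/E$ and lies between $\sin\theta-d\xi$ and $(1-d)(\sin\theta+\xi)$, which are both positive.
- It increases with $\sin\theta$, because $p>dE$.
- At $|\cos\theta|=0.4$ it decreases with $m$, because $\xi-d\sin\theta<0.06<0.4\sqrt{1-d^2}$.

In each mass interval its minimum is thus at $p=3.8$ GeV, $|\cos\theta|=0.4$ and the largest mass. Similarly, $w_1+w_2=p\sin\theta+E/3$ takes its minimum $W$ at the same $p$ and $\theta$ and the smallest mass. Since $f$ is increasing and concave,

$$f(w_1)+f(w_2)\ge G\equiv f(\lambda_{1/3})+f(W-\lambda_{1/3}),\tag{12}$$

with $\lambda_{1/3}$ evaluated at its minimum.

**Table 2.** Lower bounds throughout the signal region, in GeV, and the acceptance bound $a$ of section 3.4.

| $m$ [GeV] | $d$ | $W$ | $\lambda_{1/3}$ | $G$ | $\lambda_{-0.39}$ | $\lambda_0$ | $a$ |
|---|---|---|---|---|---|---|---|
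| up to 1.2 | 0.5 | 4.749 | 0.967 | 3.83 | 0.213 | 0.62 | 0.128 |
| 1.2–1.8 | 0.5 | 4.811 | 0.850 | 3.80 | 0.016 | 0.46 | 0.128 |
| 1.8–2.1 | 0.4 | 4.884 | 1.030 | 4.02 | 0.010 | 0.56 | 0.0998 |
| 2.1–2.4 | 0.3 | 4.929 | 1.224 | 4.16 | 0.011 | 0.66 | 0.073 |

Table 2 shows that $G>3.794$ GeV in every row. **No event of the class defined in section 3.2 can enter the signal region.** Moreover, $\lambda_{-0.39}>0$ places both leptons inside the drift chamber, and $\lambda_0$ shows that their transverse momenta exceed 0.46 GeV.

It remains to check the trigger. Suppose that neither lepton has both $\mathbf u\cdot\mathbf k_i>1$ GeV and $\mathbf u\cdot\mathbf k_i>0.755\,k_i^0$. Adding the two projections and using $k_i^0\le(E+dp)/2$ gives

$$p\sin\theta\le\max\left\{2\ \mathrm{GeV},\ 0.755E,\ 1\ \mathrm{GeV}+0.3775(E+dp)\right\}.\tag{13}$$

At $p=3.8$ GeV the left-hand side is at least 3.48 GeV and the right-hand side at most 3.40 GeV. The left-hand side also grows faster with $p$, so eq. (13) never holds. One lepton therefore has $k_T>1$ GeV within $38^\circ$–$127^\circ$. It meets the condition of the *one muon* or the *1 GeV $E$ sum* trigger of Ref. [5].

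### 3.4 Signal acceptance

The class of showers that defines $h$ is invariant under rotations. We sum over the unobserved particles at fixed $\mathbf p$. The symmetric part of the dark current tensor then has the standard form $A_T(\delta_{ij}-\hat p_i\hat p_j)+A_L\hat p_i\hat p_j$, with $A_{T,L}\ge0$. Contracting it with the tensor $\delta_{ij}-\hat z_i\hat z_j$ of unpolarised beams gives

$$\frac{d\sigma}{d\cos\theta}\propto A_T(1+\cos^2\theta)+A_L\sin^2\theta .\tag{14}$$

The two terms give probabilities $(3c+c^3)/4$ and $(3c-c^3)/2$ for $|\cos\theta|\le c$. The first is the smaller one, and we call it $F(c)$.

At fixed $\mathbf p$ the meson has some spin density matrix $\varrho$. The lepton direction $\hat{\mathbf k}$ in its rest frame is distributed as $\varrho_{ij}(\delta_{ij}-\beta_\ell^2\hat k_i\hat k_j)$. After integration over the azimuth, this is a non-negative combination of $1+y^2$, $1-y^2$ and a constant. Each of the three gives a probability of at least $F(d)$ for $|y|\le d$.

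Since this holds at every $\mathbf p$, the angular acceptance is at least

$$a=F(0.4)\,F(d)\tag{15}$$

for any hadronisation model. The bound is attained for $A_L=0$, transverse mesons and massless leptons.

The transverse decay length is at most $(5\,\mathrm{GeV}/m)\,c\tau$. For an integrated luminosity $\mathcal L$, the number of signal events thus satisfies

$$\boxed{\,N\ge\mathcal L\,\sigma\,h\,\mathrm{BR}_{\ell\ell}\,a\,\epsilon\left[1-\exp\left(-\frac{17\ \mathrm{cm}}{c\tau}\,\frac{m}{5\ \mathrm{GeV}}\right)\right].}\tag{16}$$

The factor $\epsilon$ accounts for reconstruction, lepton identification and radiative losses, and we assume $\epsilon=0.7$. The right-hand side decreases monotonically with $\Lambda$. The search therefore covers all $\Lambda$ below some value $\Lambda_*$ for which the effective theory is valid.

### 3.5 Remaining backgrounds

Events that evade eq. (7) must violate one of its two assumptions. We expect the main source to be a virtual photon $\gamma^*\to\ell^+\ell^-$ accompanied by an energetic particle that the detector misses. We estimate this background in two ways.

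First, such events are the internal conversions [15] of the background to the single-photon search. For our mass window, the conversion probability per lepton flavour is

$$K\simeq\frac{\alpha}{3\pi}\frac{\Delta m^2}{m^2}=3.1\times10^{-5}.\tag{17}$$

Our cuts on $P$ lie, up to a negligible corner, inside the single-photon selection of Ref. [14]. Ref. [5] quotes at most 640 background events per $5\ \mathrm{GeV}^2$ of squared recoil mass for $500\ \mathrm{fb}^{-1}$ in the relevant range, which is 6.1–31.5 $\mathrm{GeV}^2$. This amounts to at most 3300 events. With the same detector performance, our background is $B\approx2K\times3300\approx0.2$.

Second, we can estimate the rate that the veto must reject. Let one photon carry away a fraction $z$ of the beam energy along the axis, followed by $e^+e^-\to\gamma\gamma^*$ at $\hat s=(1-z)s$. With $r=m^2/\hat s$, the cross section of Ref. [8] reads

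$$\frac{d\hat\sigma}{d\cos\hat\theta}=\frac{2\pi\alpha^2K}{\hat s}\left[\frac{2(1+r^2)}{(1-r)\sin^2\hat\theta}-(1-r)\right].\tag{18}$$

For the pair rapidity $Y$ one has $d\cos\hat\theta/dY=\frac{1-r}{1+r}\,(1+m^2/p_T^2)\sin^2\hat\theta$. It follows that

$$\frac{d\hat\sigma}{dY}\le\frac{4\pi\alpha^2K}{\hat s}\left(1+\frac{m^2}{p_T^2}\right).$$

The cuts imply $\Delta Y\le0.85$ and $1+m^2/p_T^2\le1.48$. The squared recoil mass is at most $zs$, and $\hat s\ge4p_T^2$, so $0.055\lesssim z\lesssim0.567$. Folding with the leading-logarithmic radiator gives

$$\sigma_B\lesssim\frac{4\pi\alpha^2K}{s}\times1.26\times\frac{2\alpha}{\pi}\left(\ln\frac{s}{m_e^2}-1\right)\int_{0.055}^{0.567}dz\,\frac{1-z+z^2/2}{z(1-z)}\approx20\ \mathrm{fb}.\tag{19}$$

The cut on $y$ retains at most 69% of these events. For two flavours and $500\ \mathrm{fb}^{-1}$ we find $B\lesssim1.3\times10^4\,\eta$, where $\eta$ is the probability of missing the wide-angle photon.

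We have not computed the other sources individually. A lost wide-angle electron must escape both the tracker and the calorimeter. Events of the type $\tau^+\tau^-\ell^+\ell^-$, or with both tracks from one $\tau$, require two further tracks to be lost. Pairs radiated in $e^+e^-\to\nu\bar\nu$ are suppressed by the weak interaction.

We take $B=1$ as our baseline. We also show $B=130$, which corresponds to a veto that fails 1% of the time. With $B$ measured in mass sidebands, we define the 90% confidence level sensitivity by $N>2.3+1.645\sqrt B$.

## 4 Comparison with other low-energy probes

### 4.1 Displaced vertex searches

A shower contains at most $\sqrt s/m$ vector mesons, each with $p_T<\sqrt s/2$. Even with perfect efficiency, a search that requires a transverse displacement of 2 mm therefore has

$$N_{\rm DV}\le\mathcal L\,\sigma\,\frac{\sqrt s}{m}\exp\left(-\frac{2\ \mathrm{mm}}{c\tau}\,\frac{2m}{\sqrt s}\right).\tag{20}$$

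We denote by $\Lambda_{\rm DV}$ the smaller value of $\Lambda$ at which the right-hand side equals 2.3 for $500\ \mathrm{fb}^{-1}$. Below it, the DV searches of Refs. [5, 6] have no sensitivity, whatever the hadronisation. Beam-dump experiments require still longer lifetimes [6].

### 4.2 Invisible and resonance searches

The single-photon projection of Ref. [5] is $\Lambda^{-2}\approx8\times10^{-5}\ \mathrm{GeV}^{-2}$, or $\Lambda\approx0.11$ TeV. Dark photon limits [16] at a mixing of about $5\times10^{-4}$ correspond to $\Lambda\approx115\,m/\sqrt g$. For $g=5.7$ this is below 0.12 TeV in our mass range.

Invisible quarkonium decays [17] do slightly better. The model predicts

$$\frac{\mathrm{BR}(\Upsilon\to q_d\bar q_d)}{\mathrm{BR}(\Upsilon\to\mu^+\mu^-)}=6\left(\frac{m_\Upsilon^2}{e^2\Lambda^2}\right)^2 .\tag{21}$$

If every shower were invisible, the limit $\mathrm{BR}(\Upsilon(1S)\to\text{invisible})<3\times10^{-4}$ [18] would give $\Lambda>0.15$ TeV. We use this most favourable value for comparison.

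### 4.3 Results

Table 3 follows from eqs. (1), (2), (16) and (20). We use the rounded values $R=1.0$ at 1.2 GeV and $R=2.2$ at the larger masses [19].

**Table 3.** Projected reach $\Lambda_*$ in TeV for $h=0.01$, $\epsilon=0.7$ and $g=5.7$. Previous low-energy searches leave the interval from 0.15 TeV to at least $\Lambda_{\rm DV}$ untested.

| $m$ [GeV] | 1.2 | 1.5 | 1.8 | 2.1 | 2.4 |
|---|---|---|---|---|---|
| $c\tau$ [mm] at $\Lambda=1$ TeV | 8.1 | 1.9 | 0.76 | 0.35 | 0.18 |
| $N$ at $\Lambda=1$ TeV, $500\ \mathrm{fb}^{-1}$ | 2.08 | 1.48 | 1.48 | 1.15 | 0.85 |
| $\Lambda_{\rm DV}$ [TeV] | 0.25 | 0.39 | 0.53 | 0.68 | 0.85 |
| **$\Lambda_*$, $500\ \mathrm{fb}^{-1}$, $B=1$** | **0.85** | **0.78** | **0.78** | **0.74** | **0.68** |
| $\Lambda_*$, $500\ \mathrm{fb}^{-1}$, $B=130$ | 0.56 | 0.52 | 0.52 | 0.48 | 0.45 |
| $\Lambda_*$, $50\ \mathrm{ab}^{-1}$, $B=100$ | 1.6 | 1.7 | 1.7 | 1.6 | 1.5 |

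At the luminosity used in Refs. [5, 6], the baseline reach is $\Lambda^{-2}=(1.4\text{–}2.2)\times10^{-6}\ \mathrm{GeV}^{-2}$. This is about 40–60 times smaller than the single-photon projection. Relative to the best previous value of 0.15 TeV, the accessible cross section is smaller by a factor of 400–1100.

The improvement does not hinge on the precise value of our estimates. With the poor veto, the reach still exceeds 0.15 TeV by a factor of three. With the baseline background, it exceeds 0.15 TeV at every tabulated mass as long as $h>3\times10^{-5}$, about 300 times less than eq. (4) suggests.

For the tabulated masses up to 2.1 GeV, the baseline search covers the whole interval below $\Lambda_{\rm DV}$. Since $\Lambda_{\rm DV}$ only bounds the edge of the DV region from below, a narrow strip may remain between the two searches for the heavier mesons. At 2.4 GeV such a strip does remain with $500\ \mathrm{fb}^{-1}$.

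For $g=1$, the choice of Ref. [5], the reach at $500\ \mathrm{fb}^{-1}$ is unchanged, because essentially all decays occur within 17 cm in both cases. The dark photon limits then rise to at most 0.28 TeV. However, $\Lambda_{\rm DV}$ rises to 0.63 TeV at $m=1.2$ GeV and to more than 1 TeV from 1.5 GeV onwards, so the newly accessible region is larger still.

## 5 Comparison with constraints from high energies

Constraints from higher energies depend on the mediator parameters, which enter through $\Lambda=m_{Z'}/\sqrt{\kappa e e_d}$. The electroweak precision bound $\kappa<0.014$ of Ref. [5] gives $\Lambda>15.4\,m_{Z'}/\sqrt{e_d}$. For the benchmarks $(m_{Z'}/\mathrm{GeV},e_d)=(20,0.5)$, $(20,0.1)$, $(50,0.5)$ and $(50,0.1)$ of that work, this means $\Lambda>0.43$, 0.97, 1.1 and 2.4 TeV. Our search passes the first bound with $500\ \mathrm{fb}^{-1}$ and the first three with $50\ \mathrm{ab}^{-1}$. The full $Z'$ propagator would only increase our signal rate.

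The LHCb search reinterpreted in Ref. [5] requires $p_T<10$ GeV and a transverse displacement above 12 mm. For $\Lambda<\Lambda_{\rm DV}$ the corresponding decay length is at most about 0.4 mm, so that search does not constrain this interval. We have not studied prompt searches at the LHC.

## 6 Conclusions

We have shown that Belle II can search for dark showers without a displaced vertex. The inequality in eq. (7) excludes the dominant SM sources of two tracks and missing energy from the region defined in table 1. Every pair in this region lies in the tracker and meets an existing trigger condition. Rotational invariance and positivity then give the lower bound on the yield in eq. (16).

For a one percent probability of producing a single energetic $\rho_d^0$, the low-energy reach at short lifetimes rises from about 0.15 TeV to 0.7–0.85 TeV with $500\ \mathrm{fb}^{-1}$. These numbers are projections. We have not proved a lower bound on $h$, and the efficiency and instrumental background must be determined by the experiment. Further gains should be possible by using the whole region that violates eq. (7) and by including showers with several visible mesons.
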